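# Counting disjoint surfaces in 3-manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

How many disjoint surfaces can be removed from a 3-manifold without disconnecting it? For a compact connected 3-manifold $M$, let $s(M)$ be the largest $n$ for which there are $n$ disjoint non-empty properly embedded surfaces in $M$ with connected complement. One-sided surfaces are allowed. Capping off boundary spheres does not change $s(M)$, so from now on a *3-manifold* is compact and connected and has no spheres in its boundary, unless we say otherwise.

Lackenby [9, Theorem 1.1] proved that an orientable 3-manifold with non-empty boundary has $s(M)\ge 2$ precisely when it is neither a $\mathbb Z_2$ homology solid torus nor a $\mathbb Z_2$ homology cobordism between two tori. This has three restrictions: the manifold is orientable, it has boundary, and only two surfaces are sought. We first remove orientability. We then drop all three restrictions, and find exactly which values of $s$ are compatible with the mod 2 cohomology of any given 3-manifold.

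Call $M$ *Möbius-like* if it is non-orientable, $\partial M$ is a torus and $H_1(M;\mathbb Z_2)\cong\mathbb Z_2\times\mathbb Z_2$. The model is the product of a Möbius band and a circle.

**Theorem 1.1.** *Let $M$ be a 3-manifold with non-empty boundary, orientable or not. Then $s(M)\ge2$ if and only if none of the following holds:*

*(i) $H_1(M;\mathbb Z_2)\cong\mathbb Z_2$;*

*(ii) $M$ is a $\mathbb Z_2$ homology cobordism between two tori;*

*(iii) $M$ is Möbius-like, and its $\mathbb Z_2\times\mathbb Z_2$ cover is a rational homology cobordism between two tori.*

The models for (i) are the solid torus, the solid Klein bottle and $\mathbb RP^2\times I$. For orientable $M$, this is Lackenby's theorem.

The general result needs two definitions. We say that 3-manifolds $M$ and $N$ are *$\mathbb Z_2$-equivalent* if, for some identification of their boundaries, there is a subspace $A$ of $H^1(M\cup_\partial N;\mathbb Z_2)$ such that:

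- $A$ restricts isomorphically onto both $H^1(M;\mathbb Z_2)$ and $H^1(N;\mathbb Z_2)$;
- $A$ contains $w_1(M\cup_\partial N)$;
- every product of three elements of $A$ vanishes on the fundamental class of $M\cup_\partial N$.

For closed manifolds, this just says that there is an isomorphism of mod 2 cohomology rings preserving $w_1$.

Next, let $h(M)$ be the largest $n$ for which there are pairwise transverse properly embedded surfaces $S_1,\dots,S_n$, linearly independent in $H_2(M,\partial M;\mathbb Z_2)$ and with disjoint boundaries, such that each $S_i\cap S_j$ $(i\neq j)$ is zero in $H_1(M;\mathbb Z_2)$. For closed $M$, it is the largest number of independent classes in $H^1(M;\mathbb Z_2)$ whose pairwise products vanish. Here is our main theorem.

**Theorem 1.2.** *Let $M$ be any 3-manifold. Put $e=1$ if $M$ is closed or Möbius-like, and $e=2$ otherwise. For an integer $k$, there is a 3-manifold $N$ that is $\mathbb Z_2$-equivalent to $M$ and has $s(N)=k$ if and only if*
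$$\min\{e,h(M)\}\le k\le h(M).$$
*When $M$ is orientable, each such value is attained by a hyperbolic $N$.*

Here, *hyperbolic* means that, once the boundary tori are deleted, there is a complete finite-volume hyperbolic metric with totally geodesic boundary.

So mod 2 cohomology never forces three surfaces, and it never forces two in a closed manifold. Also, (iii) of Theorem 1.1 cannot be replaced by a condition on mod 2 cohomology. Indeed, the connected sum of a solid torus and the non-orientable $S^2$-bundle over $S^1$ is Möbius-like with $h=2$, so both $s=1$ and $s=2$ occur in its class.

Above two, $s$ can be lowered while preserving much more. We call $M$ and $N$ *homology cobordant* if $M\cup_\partial N$ bounds a compact 4-manifold into which both include by integral homology isomorphisms. Let $W_n$ be the free product of $n$ copies of $\mathbb Z_2$. For a finitely generated group $G$, let $s(G)$ be the largest $n$ such that $G$ surjects onto $W_n$.

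**Theorem 1.3.** *Let $M$ be a 3-manifold and let $Q$ be a finitely presented quotient of $\pi_1(M)$. Then $M$ is homology cobordant to a 3-manifold $N$ with*
$$s(N)=\max\{\,s(Q),\ \min\{2,s(M)\}\,\}.$$
*When $M$ is orientable, $N$ can be taken to be hyperbolic.*

By Stallings' theorem [13] (see [9, Theorem 5.4]), $\pi_1(M)$ and $\pi_1(N)$ have isomorphic pro-2 completions. Taking $Q$ to be trivial shows that the pro-2 completion of a 3-manifold group never guarantees a surjection onto $W_3$. This confirms the expectation expressed in Section 7.2 of [9].

Lackenby's Question 7.3 asks when $s(M)\ge n$, for $n\ge3$. Unless P = NP, no efficient criterion like Theorem 1.1 exists for such $n$, nor for two surfaces in closed manifolds.

**Theorem 1.4.** *Fix $n$, and consider the problem of deciding whether a triangulated 3-manifold $M$ has $s(M)\ge n$.*

*(i) For $n=2$ and manifolds with non-empty boundary, it is solvable in polynomial time.*

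*(ii) For $n=2$ and closed orientable manifolds, it is NP-complete.*

*(iii) For each $n\ge3$, it is NP-hard, both for integral homology handlebodies and for closed orientable manifolds.*

Before [9], Hillman [8] had treated the exteriors of 2-component links. The analogue of $s$ for two-sided surfaces is the cut number. Harvey [5] and Leininger and Reid [10] found closed manifolds with cut number one and large first Betti number, and Harvey and Tweedy [6] studied the cut number of homology handlebodies. The cut number is only a lower bound for $s$, but an example from [6] is our building block for Theorem 1.3. That homology cobordism classes contain hyperbolic manifolds goes back to Myers [11]. Our use of bordism to control cup products follows Cochran, Gerges and Orr [2], and the idea of removing rational homology from a finite cover by surgery appears in Cooper and Long [3].

Section 2 translates the problem into group theory. Theorem 1.1 is proved in Section 3, by duality with twisted coefficients. In Section 4 we prove Theorem 1.3, using a modification of $M$ that has the effect of making two chosen loops commute. Section 5 realises the two ends of the range in Theorem 1.2 and completes its proof. Section 6 deals with complexity. Section 7 treats links in the 3-sphere and gives a negative answer to Question 7.1 of [9].

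## 2. Surjections to free products

Homology and cohomology have $\mathbb Z_2$ coefficients unless others are shown. For a group $G$, let $G^2$ be the subgroup generated by squares, which is the kernel of $G\to H_1(G)$.

We use some standard facts about $W_n$. The subgroup $W_n^2$ is free, and is non-abelian exactly when $n\ge3$. Finite subgroups of $W_n$ have order at most two. The centre is trivial when $n\geq 2$. Finally, $W_n$ cannot be generated by fewer than $n$ elements, so $s(W_n)=n$.

Let $P=\mathbb RP^\infty$, and let $\Pi$ be a hyperplane missing the basepoint. Then $P$ is the Thom space of the tautological line bundle over $\Pi$. So any properly embedded surface $S$ in $M$ has a *collapsing map* $M\to P$. This is transverse to $\Pi$, has $S$ as the inverse image of $\Pi$, and sends the complement of a thin neighbourhood of $S$ to the basepoint. It represents the class dual to $S$.

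The next lemma is well known; compare [9, Theorem 3.1].

**Lemma 2.1.** *For any 3-manifold $M$, we have $s(M)=s(\pi_1(M))$ and $s(M)\le h(M)$.*

*Proof.* Let $S_1,\dots,S_n$ be disjoint surfaces with connected complement. For each $i$, some based loop crosses $S_i$ once and misses the other surfaces. So their classes are independent, and $n\le h(M)$. The collapsing maps combine to a map $M\to\bigvee_nP$, which sends these loops to the generators of $W_n$.

Conversely, realise a surjection $\pi_1(M)\to W_n$ by a map $M\to\bigvee_nP$ transverse to the $n$ hyperplanes. Their inverse images are disjoint surfaces with independent classes. Among the components of these surfaces, choose $n$ with independent classes. If the complement of the chosen ones were disconnected, then those having a given complementary region on exactly one side would form a non-empty null-homologous collection. This is impossible. $\square$

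For $\alpha\in H^1(X)$, let $\mathbb Z_\alpha$ and $\mathbb Q_\alpha$ be the rank one local systems with monodromy $(-1)^\alpha$. Write $b_i^\alpha(X)=\dim H_i(X;\mathbb Q_\alpha)$, and likewise for groups. When $\alpha\ne0$, the corresponding double cover has first Betti number $b_1+b_1^\alpha$. So Corollary 2.2 of [9] reads as follows.

**Lemma 2.2** (Lackenby)**.** *A finitely generated group $G$ has $s(G)\ge2$ if and only if $b_1^\alpha(G)>0$ for some non-zero $\alpha\in H^1(G)$.*

## 3. Two surfaces in a manifold with boundary

In this section, $\partial M$ is non-empty. Put
$$w=w_1(M),\qquad r=\dim H^1(M),\qquad g=\tfrac12\dim H^1(\partial M).$$
By duality, the image of $H^1(M)\to H^1(\partial M)$ has dimension $g$. Hence $r\ge g\ge1$. Since $\chi(\partial M)=2\chi(M)$, we also have $g=|\partial M|-\chi(M)$.

For $\alpha\neq0$, both $b_0^\alpha(M)$ and $b_3^\alpha(M)$ vanish, and $H_2(M;\mathbb Q_\alpha)\cong H^1(M,\partial M;\mathbb Q_{\alpha+w})$. Therefore
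$$b_1^\alpha(M)=\dim H^1(M,\partial M;\mathbb Q_{\alpha+w})-\chi(M).\tag{1}$$

**Lemma 3.1.** *Each of the following implies that $s(M)\ge2$:*

*(a) $\chi(M)<0$;*

*(b) $w\ne0$ and $g\ge2$;*

*(c) some $\beta\in H^1(M)-\{0,w\}$ vanishes on more than $\chi(M)$ components of $\partial M$.*

*Proof.* We apply (1) and Lemma 2.2. For (a), use any non-zero $\alpha$. For the others, note that $H^1(M,\partial M;\mathbb Q_\beta)$ contains the cokernel of $H^0(M;\mathbb Q_\beta)\to H^0(\partial M;\mathbb Q_\beta)$. In (b), this gives $b_1^w(M)\ge|\partial M|-1-\chi(M)=g-1$. In (c), the dimension of the cokernel is the number of boundary components on which $\beta$ vanishes, so $b_1^{\beta+w}(M)>0$. $\square$

*Proof of Theorem 1.1.* If $s(M)\ge2$, then $H^1(M)$ contains two independent classes with zero product. This is impossible in (i). It is also impossible in (ii), since independent classes on a torus have non-zero product. So assume that neither (i) nor (ii) holds. In particular, $r\ge2$. We must show that $s(M)\ge2$ exactly when (iii) fails.

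*Case 1.* $g\ge2$.

By (a) and (b), we may assume that $M$ is orientable and that $\partial M$ consists of $g$ tori. If $H^1(M)$ injected into $H^1(T)$ for every boundary torus $T$, then $r=g=2$ and these injections would be isomorphisms. By duality, (ii) would then hold. So some non-zero class vanishes on a boundary torus, and (c) applies.

*Case 2.* $g=1$ and $M$ is not Möbius-like.

The kernel of $H^1(M)\to H^1(\partial M)$ has dimension $r-1\ge1$. If it were contained in $\{0,w\}$, then we would have $r=2$, $w\ne0$ and $\partial M$ orientable, making $M$ Möbius-like. So some $\beta\notin\{0,w\}$ vanishes on all $\chi(M)+1$ boundary components, and (c) applies.

*Case 3.* $M$ is Möbius-like.

Let $T=\partial M$. The kernel of $H^1(M)\to H^1(T)$ is $\{0,w\}$. So the $\mathbb Z_2\times\mathbb Z_2$ cover $\tilde M$, which is orientable, has two boundary tori $T_1$ and $T_2$. Each is preserved by a covering involution $\tau$, with quotient $T$. The two classes other than $0$ and $w$ are non-zero on $\tau$. The eigenspace decomposition for the covering group is
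$$H_1(\tilde M;\mathbb Q)=\bigoplus_\alpha H_1(M;\mathbb Q_\alpha).$$
Also, by (1), $b_1^w(M)=0$ if and only if $H_1(T;\mathbb Q)\to H_1(M;\mathbb Q)$ is onto.

Suppose that $s(M)<2$, so that $b_1^\alpha(M)=0$ for all $\alpha\ne0$. Then $H_1(\tilde M;\mathbb Q)\cong H_1(M;\mathbb Q)$, and each map $H_1(T_i;\mathbb Q)\to H_1(\tilde M;\mathbb Q)$ is onto. Since $b_1(\tilde M)\ge\frac12b_1(\partial\tilde M)=2$, both maps are isomorphisms. By duality, (iii) holds.

Conversely, suppose that (iii) holds. Then $H_1(T;\mathbb Q)\to H_1(M;\mathbb Q)$ is onto, so $b_1^w(M)=0$. The involution $\tau$ acts trivially on $H_1(T_1;\mathbb Q)$, and hence on $H_1(\tilde M;\mathbb Q)$. So $b_1^\alpha(M)$ also vanishes for the other two non-zero classes, and $s(M)<2$. $\square$

## 4. Reducing the number of surfaces

We now prove Theorem 1.3. Let $H$ be the orientable handlebody of genus two. A *plug* is a 3-manifold $X$, with $\partial X$ identified with $\partial H$, such that:

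- the map $H_1(\partial H;\mathbb Z)\to H_1(X;\mathbb Z)$ is onto, and has the same kernel as $H_1(\partial H;\mathbb Z)\to H_1(H;\mathbb Z)$;
- every homomorphism from $\pi_1(X)$ to a free group has cyclic image.

Let $\Theta$ be Thurston's tripus. It is the exterior of a theta-graph in $S^3$, and so is an integral homology handlebody of genus two. It is hyperbolic with totally geodesic boundary, and $\pi_1(\Theta)$ has no non-abelian free quotient [6, Section 2.2].

**Lemma 4.1.** *There is a plug $X$ that is homology cobordant to $H$, with respect to the given identification of boundaries.*

*Proof.* The boundary of $\Theta\times I$ is the union of two copies $\Theta$ and $\Theta'$ of the tripus. Embed $H$ in the interior of $\Theta'$ by an integral homology isomorphism. Put
$$C=\Theta'-\operatorname{int}H,\qquad X=\Theta\cup C.$$
By excision, $H_*(C,\partial H;\mathbb Z)=0$. By duality, $H_*(C,\partial\Theta';\mathbb Z)=0$. So $\Theta\to X$ is an integral homology isomorphism, and $\Theta\times I$ is a homology cobordism between $X$ and $H$. This also gives the first property of a plug.

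Suppose that $\pi_1(X)$ surjects onto a free group $F$. The image of $\pi_1(\Theta)$ is cyclic and generates the abelianisation of $F$. So $F$ has rank at most one. $\square$

Let $\pi=\pi_1(M)$, and let $u_1,v_1,\dots,u_m,v_m$ be elements of $\pi^2$. They preserve orientation. So there are disjoint copies $H_1,\dots,H_m$ of $H$ in the interior of $M$ such that, along a suitable path to the basepoint, a basis of $\pi_1(H_i)$ maps to $u_i,v_i$. Let $E$ be their exterior. Form $N$ by replacing each $H_i$ with a plug $X_i$.

**Lemma 4.2.** *We have $s(N)=s(G)$, where $G=\pi/\langle\!\langle[u_1,v_1],\dots,[u_m,v_m]\rangle\!\rangle$.*

*Proof.* By van Kampen's theorem, $G$ is the quotient of $\pi_1(E)$ by the kernels of the maps $\pi_1(\partial H_i)\to H_1(H_i;\mathbb Z)$. By the first property of a plug, $G$ is therefore also obtained from $\pi_1(N)$ by killing the commutator subgroups of the groups $\pi_1(X_i)$. In particular, $H_1(N)=H_1(G)=H_1(M)$, and each $\pi_1(X_i)$ has trivial image in this group.

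Any homomorphism $\pi_1(N)\to W_n$ therefore sends $\pi_1(X_i)$ into the free group $W_n^2$. By the second property of a plug, this image is abelian. So the homomorphism factors through $G$. Now apply Lemma 2.1. $\square$

**Lemma 4.3.** *Let $\pi$ be generated by $x_1,\dots,x_p$, and let $Q=\pi/\langle\!\langle r_1,\dots,r_q\rangle\!\rangle$. Define subsets of $\pi^2$ by*
$$U=\{[r_i,x_j]\},\qquad V_0=\{x_j^2,\ [x_j,x_k]\},\qquad V=V_0\cup\bigcup_l x_lV_0x_l^{-1}.$$
*Let $G$ be the quotient of $\pi$ by the relations $[u,v]=1$, for $u\in U$ and $v\in V$. Then*
$$s(G)=\max\{s(Q),\min\{2,s(\pi)\}\}.$$

*Proof.* The group $G$ surjects onto $Q$. For $n\le2$, every homomorphism $\pi\to W_n$ factors through $G$, since $W_n^2$ is abelian. So it suffices to show that, for $n\ge3$, every surjection $\rho\colon G\to W_n$ factors through $Q$.

Suppose that $\rho(u)\ne1$ for some $u\in U$. Its centraliser $K$ in the free group $W_n^2$ is a maximal cyclic subgroup, and $K$ contains $\rho(V)$. Since $V_0$ normally generates $\pi^2$, some $v\in V_0$ has $\rho(v)\ne1$. For each $l$, the maximal cyclic subgroups $K$ and $\rho(x_l)K\rho(x_l)^{-1}$ share the non-trivial element $\rho(x_lvx_l^{-1})$, and so they coincide. Thus $K$ is normal. But a non-abelian free group has no infinite cyclic normal subgroup.

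Hence $\rho(U)=\{1\}$. Each $\rho(r_i)$ is therefore central, and so is trivial. $\square$

*Proof of Theorem 1.3.* Since $Q$ is finitely presented, it has the form required by Lemma 4.3. Perform the replacement above for all pairs in $U\times V$, using the plug of Lemma 4.1. Lemmas 4.2 and 4.3 give the value of $s(N)$. Gluing copies of the cobordism in Lemma 4.1 to $E\times I$ gives, by Mayer–Vietoris, a homology cobordism between $M$ and $N$.

Now let $M$ be orientable. A compact orientable Haken manifold other than a ball is *excellent* if it is boundary-irreducible and has no essential annuli or tori. We use the following case of Myers' theorem [12]. In a compact connected orientable 3-manifold, a non-empty system of properly embedded arcs that meets each boundary sphere in at least four points can be homotoped, fixing its endpoints, to one with excellent exterior.

Add the pair $(1,1)$ if necessary, so that $m\ge1$. Remove the 0-handles of the $H_i$ from $M$, and apply Myers' theorem to the cores of the 1-handles. This makes $E$ excellent, without changing the $u_i$ and $v_i$. In the same way, we can make $C$ excellent in Lemma 4.1.

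Then $N$ is made by gluing $E$ and copies of $C$ and $\Theta$, all excellent, along closed surfaces of genus two. These surfaces are incompressible, so $N$ is Haken and boundary-irreducible. An essential annulus or torus, meeting them minimally, would give an essential annulus or torus in one of the pieces. So $N$ is excellent, and is hyperbolic by Thurston's theorem. $\square$

## 5. The range of values in an equivalence class

**Lemma 5.1.** *$\mathbb Z_2$-equivalence is an equivalence relation. It is implied by homology cobordism. It preserves $h$, orientability and the property of being Möbius-like.*

*Proof.* If $Z$ is a homology cobordism, take $A$ to be the image of $H^1(Z)$. This also gives reflexivity, and symmetry is clear.

For transitivity, let $A\subset H^1(M\cup N)$ and $A'\subset H^1(N\cup N')$ be as in the definition. Glue all three manifolds along their common boundary, and let $\hat A$ consist of the classes on the resulting space that restrict into both $A$ and $A'$. As $N$ is connected, Mayer–Vietoris shows that $\hat A$ restricts isomorphically onto $H^1$ of each of the three manifolds. Their orientation bundles glue to a line bundle whose class lies in $\hat A$. Finally,
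$$[M\cup N']=[M\cup N]+[N\cup N'].$$
So the restriction of $\hat A$ to $M\cup N'$ has the required properties.

Since $w_1(M\cup N)\in A$, orientability is preserved, and hence so is being Möbius-like.

Now let $S_1,\dots,S_n\subset M$ be as in the definition of $h(M)$. Let $a_i\in A$ restrict to the dual of $S_i$. Then $S_i$ is the transverse zero set of a section, over $M$, of the line bundle with class $a_i$. Extend these sections generically over $N$. Their zero sets there are surfaces $S_i'$ with independent classes and disjoint boundaries. For $a\in A$ and $i\neq j$,
$$0=\langle aa_ia_j,[M\cup N]\rangle=\langle a,[S_i\cap S_j]\rangle+\langle a,[S_i'\cap S_j']\rangle.$$
So $[S_i'\cap S_j']=0$ in $H_1(N)$. Thus $h(N)\ge h(M)$, and equality follows by symmetry. $\square$

We first show that the homological obstruction to making surfaces disjoint is the only one, provided that we may move within the equivalence class.

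**Proposition 5.2.** *Every 3-manifold $M$ is $\mathbb Z_2$-equivalent to a 3-manifold $N$ with $s(N)=h(M)$.*

*Proof.* Let $n=h(M)$, which we may assume is positive, and take surfaces $S_1,\dots,S_n$ realising it. Extend their duals to a basis $z_1,\dots,z_r$ of $H^1(M)$. Put
$$B=P^r,\qquad Y=\Big(\bigvee\nolimits_nP\Big)\times P^{r-n}\subset B.$$
Let $f\colon M\to B$ have as its first $n$ coordinates the collapsing maps of the $S_i$, and let the other coordinates represent $z_{n+1},\dots,z_r$. Since the boundaries of the surfaces are disjoint, we may arrange that $f(\partial M)\subset Y$. The map $f$ is an isomorphism on $H^1$. Let $w\in H^1(B)$ correspond to $w_1(M)$.

*Step 1. The class $f_*[M]$ is zero in $H_3(B,Y)$.*

The restriction $H^*(B)=\mathbb Z_2[x_1,\dots,x_r]\to H^*(Y)$ is onto. Its kernel is the ideal generated by the $x_ix_j$ with $i<j\le n$. So $H^*(B,Y)$ is identified with this ideal. The generator $x_ix_j$ is the Thom class of the set where the $i$th and $j$th coordinates both lie in $\Pi$, a set which misses $Y$. Its pullback to $H^2(M,\partial M)$ is dual to $[S_i\cap S_j]\in H_1(M)$, and so vanishes. Hence $f^*$ is zero on all of $H^*(B,Y)$.

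*Step 2. The twisted integral class $f_*[M]$ is zero in $H_3(B,Y;\mathbb Z_w)$.*

With coefficients in any of the systems $\mathbb Z_\alpha$, the homology of $P$ is annihilated by 2 in positive degrees, and that of $\bigvee_nP$ is annihilated by 2 in degrees at least two. In degree zero, each is $\mathbb Z$ or $\mathbb Z_2$. By the split Künneth sequence, $H_3(B;\mathbb Z_w)$ and $H_2(Y;\mathbb Z_w)$ are annihilated by 2.

So $H_2(Y;\mathbb Z_w)$ injects into $H_2(Y)$, which injects into $H_2(B)$. It follows that $H_2(Y;\mathbb Z_w)\to H_2(B;\mathbb Z_w)$ is injective. Thus $H_3(B,Y;\mathbb Z_w)$ is a quotient of $H_3(B;\mathbb Z_w)$, and is annihilated by 2. It therefore injects into $H_3(B,Y)$, and Step 1 applies.

*Step 3. A bordism.*

The oriented bordism groups of a point vanish in dimensions 1, 2 and 3. So, by the Atiyah–Hirzebruch spectral sequence, the third $w$-twisted oriented bordism group [1] of $(B,Y)$ is $H_3(B,Y;\mathbb Z_w)$. Step 2 therefore gives a compact 4-manifold $Z$ and an extension $F\colon Z\to B$ of $f$ such that
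$$\partial Z=M\cup_\partial N,\qquad F(N)\subset Y,\qquad w_1(Z)=F^*w.\tag{2}$$
At this stage, $N$ may be disconnected. If it is empty, add to $Z$ a 4-ball mapped to a point of $Y$.

Attach 1-handles to $Z$ along the interior of $N$, mapping their cores to paths in $Y$, until $N$ is connected and $\pi_1(N)\to\pi_1(Y)$ is onto. Each handle can be attached with either orientation behaviour, and we choose one that preserves (2).

*Step 4. Removing the excess homology.*

The map $H_1(N)\to H_1(Y)=H_1(B)$ is now onto. Suppose that $\kappa\neq0$ lies in its kernel. Since $\pi_1(N)^2$ surjects onto $\pi_1(Y)^2$, we can represent $\kappa$ by a knot $J$ whose image is null-homotopic in $Y$. By (2), $J$ preserves orientation.

The kernel of $H_1(\partial N)\to H_1(N)$ is contained in the kernel of $H_1(\partial N)\to H_1(B)=H_1(M)$. Both have half the dimension of $H_1(\partial N)$, so they are equal. Hence $\kappa$ does not come from $H_1(\partial N)$. By duality, some closed mod 2 cycle of dimension two meets $J$ an odd number of times. So the meridian of $J$ is zero in $H_1(N-J)$, and any integral surgery on $J$ replaces $H_1(N)$ by $H_1(N)/\langle\kappa\rangle$.

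Attach a 2-handle to $Z$ along $J$, and extend $F$ so as to map it into $Y$. This preserves (2) and the surjectivity of $\pi_1(N)\to\pi_1(Y)$. After finitely many such steps, $H_1(N)\to H_1(B)$ is an isomorphism.

The restriction of $F^*H^1(B)$ to $\partial Z$ now shows that $M$ and $N$ are $\mathbb Z_2$-equivalent. Also, $\pi_1(N)$ surjects onto $\pi_1(Y)$, and hence onto $W_n$. So $n\le s(N)\le h(N)=n$. $\square$

We turn to the bottom of the range.

**Proposition 5.3.** *If $M$ is closed or Möbius-like, then it is $\mathbb Z_2$-equivalent to a 3-manifold $N$ with $s(N)\le1$.*

*Proof.* Suppose that $b_1^\alpha(M)>0$ for some $\alpha\ne0$. By Lemmas 2.2 and 5.1, it suffices to find a $\mathbb Z_2$-equivalent manifold for which $\sum_\beta b_1^\beta$ is smaller.

Let $w=w_1(M)$. Since $\chi(M)=0$, we have $b_2^\alpha(M)>0$. So there is a non-zero class $\eta\in H^1(M,\partial M;\mathbb Q_{\alpha+w})$. Its image in $H^1(M;\mathbb Q_{\alpha+w})$ is non-zero. This is clear when $M$ is closed, and also when $\alpha=w$, because $\partial M$ is connected. In the remaining case, $\alpha+w$ is non-zero on $\partial M$, and so $H^0(\partial M;\mathbb Q_{\alpha+w})=0$.

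Choose also a non-zero $\xi\in H^1(M;\mathbb Q_\alpha)$. By transfer, $\xi$ and $\eta$ restrict to non-zero homomorphisms $\pi_1(M)^2\to\mathbb Q$. No group is the union of two proper subgroups, so both are non-zero on some element of $\pi_1(M)^2$. Represent this element by a knot $J$. Let $E$ be its exterior, and let $T$ be the new boundary torus, with meridian $\mu$ and longitude $\lambda$.

For every $\beta\in H^1(M)$, the system $\mathbb Q_\beta$ is trivial on $T$. Put
$$\Lambda_\beta=\ker\big(H_1(T;\mathbb Q)\to H_1(E;\mathbb Q_\beta)\big).$$
Dehn filling $E$ along a slope $\gamma$ leaves $b_1^\beta$ unchanged if $\gamma\in\Lambda_\beta$, and lowers it by one otherwise.

The class in $H_2(M;\mathbb Q_\alpha)$ dual to $\eta$ has non-zero intersection with $J$, so $\mu\in\Lambda_\alpha$. Since $\xi$ is non-zero on $J$, we have $\lambda\notin\Lambda_\alpha$. Choose an integer $q$ so that $\gamma=\mu+2q\lambda$ lies in none of those $\Lambda_\beta$ that are proper subspaces. Let $N$ be the filling along $\gamma$. As $\gamma\equiv\mu$ mod 2, the subspaces $H^1(N)$ and $H^1(M)$ of $H^1(E)$ coincide. We have $b_1^\beta(N)\le b_1^\beta(M)$ for all $\beta$, with strict inequality for $\alpha$.

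It remains to check that $M$ and $N$ are $\mathbb Z_2$-equivalent. Consider the map $M\cup_\partial N\to E/T$ that is the identity on both copies of $E$ and collapses both solid tori. It covers each 3-simplex twice, so it kills the mod 2 fundamental class. Let $A$ be the image of $H^1(E/T)$. It restricts isomorphically onto $H^1(M)$ and $H^1(N)$, because all of their classes vanish on $T$. It contains $w_1(M\cup_\partial N)$, because the orientation bundle of $E$ is trivial over $T$ and so descends to $E/T$. $\square$

*Proof of Theorem 1.2.* Write $h=h(M)$, and let $N$ be $\mathbb Z_2$-equivalent to $M$. Then $s(N)\le h(N)=h$. If $h\ge1$, then $H^1(N)\ne0$, and so $s(N)\ge1$. If $h\ge2$, then $H^1(N)$ contains two independent classes with zero product, which rules out (i) and (ii) of Theorem 1.1. If also $e=2$, then $N$ has boundary and is not Möbius-like, so $s(N)\ge2$. Thus the inequalities are necessary.

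For the converse, Proposition 5.2 allows us to assume that $s(M)=h$. If $\min\{2,h\}\le k\le h$, apply Theorem 1.3 with $Q=W_k$. The only other case is $k=e=1<h$, which is given by Proposition 5.3. In that case, a further application of Theorem 1.3, with $Q$ trivial, gives a hyperbolic example when $M$ is orientable. $\square$

## 6. Deciding whether the surfaces exist

**Lemma 6.1.** *Fix $n\ge2$. It is NP-hard to decide whether $s(Q)\ge n$, where $Q$ is given by a finite presentation in which every relator is a square or a commutator.*

*Proof.* We reduce from ONE-IN-THREE 3SAT without negations, which is NP-complete [4, Problem LO4]. An instance is a list of triples $i<j<k$ in $\{1,\dots,m\}$. A solution assigns 0 or 1 to each index, so that each triple receives exactly one 1.

Let $D$ be the elementary abelian 2-group with basis $t,y_1,\dots,y_m$. Let $D'$ be a second copy, whose elements we mark with primes. Define $Q$ by adding the following relations to $D*D'*W_{n-2}$:

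(a) $[y,(yt)']=[yt,y']=1$, for each $y$ of the form $y_i$ or $y_iy_j$;

(b) $[y_iy_jy_kt,\,t']=[y_i,y_j']=1$, for each triple $i<j<k$ in the list.

A solution defines a homomorphism $\xi\colon D\to\mathbb Z_2$ with $\xi(t)=1$. Use $\xi$ to map $D$ and $D'$ onto the first two factors of $W_n$, and map $W_{n-2}$ onto the rest. In each commutator in (a) and (b), one entry has trivial image. So $Q$ surjects onto $W_n$.

Conversely, suppose that $Q$ surjects onto $W_n$. The images of $D$ and $D'$ have order at most two. As $W_n$ needs $n$ generators, these images are non-trivial and distinct. They therefore do not commute. We obtain non-zero homomorphisms $\xi,\xi'\colon D\to\mathbb Z_2$ such that $\xi(u)\xi'(v)=0$ for each relation $[u,v']=1$.

Suppose that $\xi(t)=0$. Then $\xi(y_i)=\xi(y_it)=1$ for some $i$. By (a), $\xi'(y_i)=\xi'(y_it)=0$, so $\xi'(t)=0$. In the same way, there is a $j$ with $\xi'(y_j)=1$ and $\xi(y_j)=0$. But then $y=y_iy_j$ violates (a). Hence $\xi(t)=1$, and by symmetry $\xi'(t)=1$.

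Now (a) gives $\xi=\xi'$. By (b), each triple receives an odd number of 1s from $\xi$, but not three. So $\xi$ is a solution. $\square$

*Proof of Theorem 1.4.* (i) The conditions in Theorem 1.1 can be checked by linear algebra in the chain complexes of $M$, of a four-fold cover, and of their boundaries.

(iii) Let $Q=\langle x_1,\dots,x_p\mid r_1,\dots,r_q\rangle$. Let $M$ be the handlebody of genus $p$, or its double. The construction of Section 4, using one fixed plug from Lemma 4.1 and omitting the hyperbolisation, gives a homology handlebody or a closed orientable manifold $N$. For $n\ge3$, we have $s(N)\ge n$ if and only if $s(Q)\ge n$.

This construction takes polynomial time. The pairs of words in Lemma 4.3 have polynomial total length. Viewing the handlebody as a thickened planar surface, we can draw the spines of the $H_i$ with polynomially many crossings. The diagram gives a triangulation of $E$ of polynomial size, with a standard system of meridians and longitudes for each $\partial H_i$ in its 1-skeleton. The copies of the fixed plug are attached after a polynomial amount of subdivision. So Lemma 6.1 applies.

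(ii) The problem is in NP, since a non-zero class $\alpha$ with $b_1^\alpha(M)>0$ is a certificate.

For hardness, take $Q$ as in Lemma 6.1, with $p$ generators and $q$ relators. Represent the relators by the components of a link in $M=\#_p(S^1\times S^2)$. As above, triangulate its exterior $E$, with meridians $\mu_i$ and longitudes $\lambda_i$ in the 1-skeleton, oriented so that $\mu_i\cdot\lambda_i=1$ on $\partial E$.

Let $N$ be obtained by filling along the slopes $a\mu_i+b\lambda_i$, where $a$ and $b$ are coprime and $b$ is even. The relators are trivial in $H_1(M)$, so $H^1(N)$, $H^1(M)$ and $H^1(Q)$ are the same subspace of $H^1(E)$. We will choose $a$ and $b$ so that $b_1^\alpha(N)=b_1^\alpha(Q)$ for every $\alpha$ in this subspace. Lemmas 2.2 and 6.1 then finish the proof.

Each $\mathbb Q_\alpha$ is trivial on $\partial E$. By duality, the kernel $\Lambda_\alpha$ of $H_1(\partial E;\mathbb Q)\to H_1(E;\mathbb Q_\alpha)$ is Lagrangian. Take a basis of $\Lambda_\alpha$ consisting of integer vectors. Let $R$ and $S$ be the $q\times q$ matrices whose columns are their $\mu$-coordinates and $\lambda$-coordinates. Then $R^TS$ is symmetric, and so
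$$(R+iS)^*(R+iS)=R^TR+S^TS,$$
which is positive definite. Hence the integer polynomial $\Delta_\alpha(z)=\det(R-zS)$ is non-zero.

If $\Delta_\alpha(a/b)\ne0$, then the filling slopes span a complement to $\Lambda_\alpha$. In this case,
$$H_1(N;\mathbb Q_\alpha)=H_1(E;\mathbb Q_\alpha)/\langle\mu_i,\lambda_i\rangle=H_1(Q;\mathbb Q_\alpha).$$

The twisted simplicial boundary matrices of $E$ have polynomial size and entries $0,\pm1$. By Cramer's rule, we can therefore choose the bases so that the coefficients of all the $\Delta_\alpha$ are less than $2^c$ in absolute value, where $c$ is a fixed polynomial in the size of the triangulation. The denominator of a rational root divides the leading coefficient, so any $b>2^c$ will do.

Take $a$ and $b$ to be the first consecutive Fibonacci numbers with $b$ even and $b>2^c$. Each filling can then be performed using a layered solid torus with $O(c)$ tetrahedra. So $N$ can be triangulated in polynomial time. $\square$

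## 7. Further remarks and a question

### 7.1. Links in the 3-sphere

Corollary 1.2 of [9] says that linking numbers decide whether a link exterior has $s\geq 2$. They never force a third surface.

**Proposition 7.1.** *Let $L$ be a link in $S^3$ with exterior $M$, and let $2\le k\le s(M)$. Then some link in $S^3$ with the same linking numbers has an exterior $N$ with $s(N)=k$.*

*Proof.* We use Lemmas 4.2 and 4.3 with $Q=W_k$, but with a different plug. Embed $H$ in $S^3$ in the standard way, with complementary handlebody $H'$. The tripus is the exterior of a genus two handlebody, so it can be glued to $H'$ to give $S^3$.

The kernels of the maps from $H_1(\partial H';\mathbb Z)$ to $H_1(H;\mathbb Z)$ and to $H_1(\Theta;\mathbb Z)$ are both Lagrangian complements to the span of the meridians $m_1,m_2$ of $H'$. Two such complements differ by a symmetric integer matrix. Every such matrix is realised by twists along discs in $H'$ with boundary classes $m_1$, $m_2$ and $m_1+m_2$. So we may choose the gluing to make $\Theta$ a plug, while keeping $\Theta\cup H'=S^3$.

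By crossing changes among their spines, performed in $M$, we can make the $H_i$ standard handlebodies lying in disjoint balls of $S^3$. Replacing each by this plug gives $S^3$ again, and so $N$ is a link exterior. The kernel of $H_1(\partial M;\mathbb Z)\to H_1(M;\mathbb Z)$ is unchanged by the replacement, and hence so are the linking numbers. $\square$

### 7.2. The surfaces cannot always be made essential

Question 7.1 of [9] asks whether the two surfaces can always be chosen to be essential. A one-sided surface is called essential there if the frontier of its regular neighbourhood is essential. The answer is no.

Let $M$ be an orientable Seifert fibre space over the disc with two exceptional fibres, both of order four. Then $\pi_1(M)$ surjects onto $\mathbb Z_4*\mathbb Z_4$, so $s(M)\ge2$. But $b_1(M)=1$, so any two disjoint surfaces with connected complement have a one-sided component $S$.

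Suppose that the frontier of a regular neighbourhood of $S$ is essential. Then it is isotopic to a horizontal or vertical surface [7, Section 1.2]. It separates, and the fibres can be coherently oriented, so it is not horizontal. It is therefore the vertical annulus between the exceptional fibres. But the fundamental group of this annulus has index four in that of each side, whereas on the side containing $S$ the index must be two.

### 7.3. An upper bound on the complexity

For three or more surfaces, Theorem 1.4 gives only a lower bound on the complexity. We do not know the answer to the following.

**Question 7.2.** For $n\ge3$, is the problem of deciding whether $s(M)\ge n$ in NP?
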